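\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Characterizing the Prenucleolus\\ with Logarithmically Many Spare Players}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sobolev's characterization of the prenucleolus by Davis--Maschler consistency requires an infinite population. Its proof embeds an $m$-player game in a game whose number of players can be doubly exponential in $m$. We show that, for all large $m$, a population of $m+2\lceil\log_2(m+1)\rceil+6$ players suffices, whereas a population of $m$ players does not. Besides consistency, we assume only efficiency and two-player standardness. For a large fixed set of $n$ players, it follows that efficiency, equal gain for two players, and a Davis--Maschler version of nullified-game consistency determine the prenucleolus on every game with at least $2\log_2 n+8$ null players.
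\end{abstract}

\section{Introduction}

Many solutions for cooperative games with transferable utility (TU-games) are justified by \emph{consistency}: once some players have been paid, applying the solution to the reduced game of the others should not change their payoffs. Such a justification may refer to players who take no part in the problem at hand. When the population is given, one would like to know how much of it survives.

\citet{kn} address this question for the core by means of \emph{nullified-game consistency}, under which the players who have been paid remain in the game as null players. \citet[Theorem 3]{fknt} treat single-valued solutions. They combine efficiency and \emph{equal gain for two players} with three versions of the axiom, and obtain the Shapley, CIS, and ENSC values. These values are linear, and the authors close by asking how far fixed-population requirements can be taken beyond the efficient, linear, and symmetric class.

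The main solution outside that class is the \emph{prenucleolus}, and here the size of the population is a real obstacle. \citet{sobolev} characterizes the prenucleolus by single-valuedness, covariance, anonymity, and consistency with respect to the reduced game of \citet{dm}. \citet{orshan} weakens anonymity to equal treatment. Both theorems assume infinitely many potential players, and the assumption cannot simply be removed (\citealp{sud}; \citealp[Section 6.3]{ps}). Sobolev's proof obtains each game as a reduced game of a highly symmetric one, whose number of players can be doubly exponential in the original number.

This paper shows that almost none of these additional players are needed. For all large $m$, an efficient, standard, and consistent rule on a population of
\[
m+2\lceil\log_2(m+1)\rceil+6
\]
players is the prenucleolus on every game with at most $m$ players (Theorem \ref{finite}). Since $m$ players do not suffice, the smallest adequate population has size $m+O(\log m)$. Neither covariance nor anonymity is assumed.

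The result also adds the prenucleolus to the list of \citet{fknt}, up to a logarithmic number of players. Consider a large fixed set of $n$ players and a solution that satisfies efficiency, equal gain for two players, and Davis--Maschler nullified-game consistency. In every game, this solution either equals the prenucleolus or agrees with it for fewer than $2\log_2n+8$ players. In particular, it equals the prenucleolus whenever that many players are null (Theorem \ref{fixed}).

The proof builds a game by raising the worths of one balanced collection of coalitions at a time, and shows that the solution never moves. The balancing weights can have very large denominators, but they need not be represented all at once. We read their binary digits one after another. What remains at each stage is a fractional coalition with denominator at most $2m+2$, which can be stored with logarithmically many auxiliary players.

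Section \ref{sec_pre} gives the definitions. Section \ref{sec_main} states the characterizations and compares them with earlier work. Section \ref{sec_proof} proves the population bound, and Section \ref{sec_con} concludes. The appendices contain the remaining proofs.

\section{Preliminaries}\label{sec_pre}

Let $N$ be a set of $n\ge3$ players. A \textbf{game} on $M\subseteq N$, where $|M|\ge2$, is a function $w:2^M\to\mR$ with $w(\emptyset)=0$. We write $\mathcal V$ for the set of games on $N$. A \textbf{solution} is a function $\varphi:\mathcal V\to\mR^N$.

A coalition $S\subseteq M$ is \textbf{proper} if $S\ne\emptyset,M$, and $\one_S$ is its indicator vector. For $x\in\mR^M$, we write $x(S)=\sum_{i\in S}x_i$, and $\widehat x$ is the additive game $S\mapsto x(S)$. The vector $x$ is \textbf{efficient} if $x(M)=w(M)$. Player $i$ is \textbf{null} if $w(S\cup\{i\})=w(S)$ for all $S$. The game $\overline w\in\mathcal V$ is defined by $\overline w(T)=w(T\cap M)$.

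The \textbf{excess} of $S$ at $x$ is $e(S,x)=w(S)-x(S)$. The \textbf{prenucleolus} $\nu(w)$ is the unique efficient vector that lexicographically minimizes the excesses arranged in nonincreasing order \citep{schmeidler,sobolev}. It satisfies $\nu(w+\widehat x)=\nu(w)+x$.

A collection $\cB$ of proper coalitions is \textbf{balanced} if $\sum_{S\in\cB}\lambda_S\one_S=\one_M$ for some positive weights $\lambda_S$. Every balanced collection is a union of minimal ones. A minimal balanced collection has at most $|M|$ members, and its weights are unique, hence rational \citep{shapley}.

A \textbf{transfer} is a nonzero $\delta\in\mR^M$ with $\delta(M)=0$. Let
\[
s_\delta(w,x)=\max\{e(S,x):\delta(S)>0\}.
\]
We write $s_{ij}$ when $\delta=\one_{\{i\}}-\one_{\{j\}}$. We use the criterion of \citet{kohlberg} in its form for the prenucleolus.

\begin{theorem*}[\citealp{sobolev}; see \citealp{ps}, Section 5.2]
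For an efficient $x$, the following are equivalent:
\begin{itemize}
\item[(I)] $x=\nu(w)$.
\item[(II)] For every $\alpha\in\mR$, the collection of proper $S$ with $e(S,x)\ge\alpha$ is empty or balanced.
\item[(III)] $s_\delta(w,x)=s_{-\delta}(w,x)$ for every transfer $\delta$.
\end{itemize}
\end{theorem*}

Here (III) restates (II) by the theorem of the alternative: a nonempty collection is balanced if and only if no transfer is nonnegative on all its members and positive on one.

For $Q\subseteq M$ with $|Q|\ge2$, the \textbf{reduced game} $w_{Q,x}$ of \citet{dm} is the game on $Q$ with $w_{Q,x}(Q)=w(M)-x(M\setminus Q)$ and
\[
w_{Q,x}(S)=\max_{T\subseteq M\setminus Q}\{w(S\cup T)-x(T)\}\qquad(\emptyset\ne S\subsetneq Q).
\]
If a transfer $\delta$ vanishes outside $Q$, the definitions give
\begin{equation}\label{surplus}
s_\delta(w,x)=s_{\delta}(w_{Q,x},x_Q).
\end{equation}

\section{Consistency in a Finite Population}\label{sec_main}

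\subsection{Nullified-Game Consistency}

The first two axioms are those of \citet{fknt}. In the third, the players outside $S$ become null, and a proper coalition of $S$ may buy the cooperation of any of them at their original payoffs.

\medskip\noindent\textbf{Efficiency (E)}: For any $v\in\mathcal V$, the vector $\varphi(v)$ is efficient.

\medskip\noindent\textbf{Equal Gain for Two Players (EG)}: If all players other than $i$ and $j$ are null in $v\in\mathcal V$, then $\varphi_i(v)-v(\{i\})=\varphi_j(v)-v(\{j\})$.

\medskip\noindent\textbf{DM-Nullified Game Consistency (DM-NGC)}: For any $v\in\mathcal V$, $S\subseteq N$ with $|S|\ge2$, and $i\in S$,
\[
\varphi_i(v)=\varphi_i\big(\overline{v_{S,\varphi(v)}}\big).
\]

\begin{theorem}\label{fixed}
There is an absolute constant $n_0$ for which the following statements hold.
\begin{itemize}
\item[(I)] The prenucleolus satisfies (E), (EG), and (DM-NGC).
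\item[(II)] Let $n\ge n_0$, and let $\varphi$ satisfy these axioms. If $v\in\mathcal V$ and $\varphi_i(v)=\nu_i(v)$ for at least $2\log_2n+8$ players, then $\varphi(v)=\nu(v)$. In particular, $\varphi(v)=\nu(v)$ whenever $v$ has at least $2\log_2n+8$ null players.
\item[(III)] For every $n\ge4$, some solution other than the prenucleolus satisfies these axioms.
\end{itemize}
\end{theorem}

Part (III) adapts the known failure of Sobolev's theorem in finite populations. It shows that some restriction in (II) is unavoidable.

\subsection{The Number of Spare Players}

We derive Theorem \ref{fixed} from a result on games with varying player sets inside $N$. A \textbf{rule} $\sigma$ assigns an efficient vector $\sigma(w)$ to every game $w$ on every $M\subseteq N$ with $|M|\ge2$.

\medskip\noindent\textbf{Standardness (ST)}: For any game $w$ on $\{i,j\}$, $\sigma_i(w)-w(\{i\})=\sigma_j(w)-w(\{j\})$.

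\medskip\noindent\textbf{Consistency (CON)}: For any game $w$ on $M$ and $Q\subseteq M$ with $|Q|\ge2$, if $x=\sigma(w)$, then $\sigma(w_{Q,x})=x_Q$.

\medskip
By Kohlberg's criterion and \eqref{surplus}, the prenucleolus satisfies both axioms. Call a rule \textbf{$k$-exact} if it equals $\nu$ on all games with at most $k$ players. Thus (ST) is the same as $2$-exactness. The following is our main result.

\begin{theorem}\label{finite}
There is an absolute constant $n_0$ such that, if $m\ge2$ and
\[
n\ge\max\big\{n_0,\ m+2\lceil\log_2(m+1)\rceil+6\big\},
\]
then every rule satisfying (ST) and (CON) is $m$-exact.
\end{theorem}

The next lemma, proved in Appendix \ref{appA}, connects the two settings.

\begin{lemma}\label{bridge}
A solution satisfies (E), (EG), and (DM-NGC) if and only if it is the restriction to $\mathcal V$ of a rule satisfying (ST) and (CON). Such a solution gives zero to null players.
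\end{lemma}

\begin{proof}[Proof of Theorem \ref{fixed}]
Part (I) follows from Lemma \ref{bridge}.

(II) Extend $\varphi$ to a rule $\sigma$ as in Lemma \ref{bridge}. Suppose that $x=\varphi(v)\ne\nu(v)$, and let $Q$ be the set of players whose payoffs differ. Then $2\le|Q|\le n-2\log_2n-8$, so $\sigma$ is $|Q|$-exact by Theorem \ref{finite}. A reduced game on $Q$ depends only on the payoffs outside $Q$. Hence
\[
x_Q=\sigma(v_{Q,x})=\nu(v_{Q,x})=\nu(v_{Q,\nu(v)})=\nu(v)_Q,
\]
a contradiction. The last assertion follows because both solutions give zero to null players.

(III) For even $n$, let $d\in\mR^N$ have $n/2$ entries $1$ and $n/2$ entries $-1$. For odd $n$, let it have one entry $2$, $(n-3)/2$ entries $1$, and $(n+1)/2$ entries $-1$. A transfer that vanishes on all proper $S$ with $d(S)=0$ is a multiple of $d$, as the coalitions with entries $(1,-1)$ and $(2,-1,-1)$ show.

Let $v(N)=0$. For proper $S$, let $v(S)$ be $1$ if $d(S)=0$, $0$ if $d(S)>0$, and $-1$ if $d(S)<0$. Then $s_d(v,0)=0$ and $s_{-d}(v,0)=-1$, so $\nu(v)\ne0$. A transfer $\delta$ with a zero entry is not a multiple of $d$. It therefore takes opposite nonzero values on two complementary coalitions of worth $1$, and $s_\delta(v,0)=s_{-\delta}(v,0)=1$. By \eqref{surplus}, $\nu(v_{Q,0})=0$ for every $Q\subsetneq N$ with $|Q|\ge2$. Thus the rule that assigns $0$ to $v$ and the prenucleolus to every other game satisfies (ST) and (CON). Now apply Lemma \ref{bridge}.
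\end{proof}

Neither (EG) nor (DM-NGC) can be dropped from part (II). The solution that gives $v(N)$ to one fixed player and zero to the others satisfies (E) and (DM-NGC). The Shapley value satisfies (E) and (EG). Each differs from the prenucleolus on a game with at most three non-null players.

\subsection{Connections with Earlier Characterizations}

The axioms of \citet{sobolev} and those of \citet{orshan} imply efficiency, (ST), and (CON). Theorem \ref{finite} is therefore a finite version of both results. If $f(m)$ is the least population size for which (ST) and (CON) imply $m$-exactness, then for all large $m$,
\[
m+1\le f(m)\le m+2\lceil\log_2(m+1)\rceil+6 .
\]
For comparison, consider a balanced collection whose integer weights sum to $p$ and cover each player $q$ times. Sobolev's construction, recalled in Appendix \ref{appA}, uses at least $\binom pq\ge2^{p/m}$ players for it, and $p$ can be exponentially large in $m$ \citep[see][]{av}. The characterization by reconfirmation in \citet{os} also assumes an infinite population. We know of no earlier polynomial bound on the population needed, even with covariance and anonymity.

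Restricting a rule to large finite subpopulations gives the following form of the classical theorem, in which covariance and anonymity do not appear.

\begin{corollary}
With infinitely many potential players, the prenucleolus is the only rule on finite games that satisfies (ST) and (CON).
\end{corollary}

Finally, \citet{ky} study a chain of solutions between the prekernel and the prenucleolus. The $k$th consists of the efficient vectors that agree with the prenucleolus in all reduced games with at most $k$ players. The axioms of Theorem \ref{fixed} directly require only the level $k=2$. Theorem \ref{finite} shows that, for $n\ge n_0$, they force every level $k\le n-2\log_2n-8$ in every game.

\section{Raising Balanced Collections}\label{sec_proof}

Throughout this section, $\sigma$ satisfies (ST) and (CON). If $\sigma$ is $k$-exact, then Kohlberg's criterion and \eqref{surplus} give, in a game $w$ of any size,
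\begin{equation}\label{local}
s_\delta(w,\sigma(w))=s_{-\delta}(w,\sigma(w))\quad\text{if the transfer $\delta$ has at most $k$ nonzero entries.}
\end{equation}

\subsection{The Induction}

The proof of Theorem \ref{finite} uses three lemmas. The first two are proved in Appendix \ref{appA}.

\begin{lemma}\label{cov}
Let $w$ be a game on $M\subsetneq N$. Then $\sigma(w+\widehat x)=\sigma(w)+x$ for all $x\in\mR^M$. Moreover, renaming the players by an injection $M\to N$ renames their payoffs accordingly.
\end{lemma}

\begin{lemma}[after \citealp{sobolev}]\label{base}
For each $k$, there is an integer $n(k)$, independent of $\sigma$, such that $\sigma$ is $k$-exact if $n\ge n(k)$.
\end{lemma}

For a collection $\cB$ and $c\in\mR$, let $w[\cB,c]$ be the game obtained by replacing $w(S)$ with $\max\{w(S),c\}$ for each proper $S\in\cB$.

\begin{lemma}\label{raise}
Let $|M|=m\ge2$ and $h=\lceil\log_2(m+1)\rceil+3$. Suppose that $n\ge m+2h$ and that $\sigma$ is $(2h+4)$-exact. If $w$ is a game on $M$ with $\sigma(w)=0$, then $\sigma(w[\cB,c])=0$ for every balanced collection $\cB$ and every $c\in\mR$.
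\end{lemma}

\begin{proof}[Proof of Theorem \ref{finite}]
Take $n_0=n(20)$ and use induction on $m$. Lemma \ref{base} covers $m\le20$. If $m\ge21$, then
\[
2h+4=2\lceil\log_2(m+1)\rceil+10\le m-1,
\]
so the induction hypothesis allows us to apply Lemma \ref{raise}.

Let $w$ have $m$ players. By Lemma \ref{cov}, we may assume that $\nu(w)=0$. Let $w_0(M)=0$, and let $w_0$ give every proper coalition the smallest value that $w$ takes on proper coalitions. By Lemma \ref{cov} and efficiency, $\sigma(w_0)=0$. For each value $\alpha$ of $w$ on proper coalitions, the collection $\{S\text{ proper}:w(S)\ge\alpha\}$ is balanced. Starting from $w_0$, raise each of these collections to its level $\alpha$. The result is $w$, and Lemma \ref{raise} gives $\sigma(w)=0$.
\end{proof}

\subsection{Storing a Fractional Coalition}\label{sec_store}

Assume the hypotheses of Lemma \ref{raise}. Fix $c$, and choose $C>0$ that bounds $|c|$ and all $|w(S)|$. Raising worths to $c$ preserves this bound. Put $H=(2m+1)C$.

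A \textbf{switch} is an ordered pair $u=(u^+,u^-)$ of auxiliary players. Consider a player set made of a \textbf{base} $P$ and some disjoint switches. The \textbf{type} of a coalition $T$ is $(S,a)$, where
\[
S=T\cap P,\qquad a_u=\one_T(u^+)-\one_T(u^-)\in\{-1,0,1\}.
\]
The types $(\emptyset,0)$ and $(P,0)$ are \textbf{trivial}. A game on these players is \textbf{lifted} if the grand coalition has worth $0$, each proper coalition of trivial type has worth $H$, and each coalition of nontrivial type has a worth that depends only on its type and is at most $C$.

A \textbf{list} is a sequence $L=(\lambda_j,S_j)_{j=1}^J$, with $2\le J\le h$, of weights $\lambda_j>0$ and labels $S_j\subseteq M$, such that the hyperplane $\lambda^\perp\subset\mR^J$ has a basis of $\{-1,0,1\}$-vectors. Labels may repeat and need not be proper. A matrix $A$ whose columns form such a basis is a \textbf{wiring}. Every linear relation among its rows $a_1,\dots,a_J$ is a multiple of $\sum_j\lambda_ja_j=0$. In particular, the rows are nonzero and distinct.

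A \textbf{realization} of $(w,L,A)$ of \textbf{depth} $K$ is a lifted game $W$, with base $M$ and one switch for each column of $A$, such that
\[
W(S,0)=w(S)\ \text{ for proper }S,\qquad W(S_j,a_j)=c\ \text{ for all }j,
\]
and all other nontrivial types have worth at most $-K$. We say that $w$ \textbf{carries} $L$ with wiring $A$ if, for every $K\ge C$, some realization $W$ of depth $K$ has $\sigma(W)=0$.

Informally, the switches equalize the excesses of the $J$ entries. The list then acts as the single fractional coalition $\sum_j\lambda_j\one_{S_j}/\sum_j\lambda_j$. The next lemma, proved in Appendix \ref{appB}, states the operations that we can perform on it.

\begin{lemma}\label{ops}
Let $w$ be any game on $M$ with $w(M)=0$ and $|w(S)|\le C$ for all $S$.
\begin{itemize}
\item[(i)] If $\sigma(w)=0$, then $w$ carries $((1,\emptyset),(1,M))$ with wiring $(1,-1)^\top$.
\item[(ii)] If $w$ carries a list with one wiring, it carries it with every wiring.
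\end{itemize}
Now suppose that $w$ carries $L$, and let $L'$ be a list.
\begin{itemize}
\item[(iii)] If $L'$ has the same weights and the same sum $\sum_j\lambda_j\one_{S_j}$ as $L$, then $w$ carries $L'$.
\item[(iv)] If $L'$ arises by splitting one entry of $L$ into two with the same label and the same total weight, then $w$ carries $L'$.
\item[(v)] If $L'$ arises by removing one entry of $L$, with label $S$, then $w[\{S\},c]$ carries $L'$.
\item[(vi)] $\sigma(w[\{S_1,\dots,S_J\},c])=0$.
\end{itemize}
\end{lemma}

\subsection{Reading the Balancing Weights}

The argument below follows the binary expansions of the weights level by level, as in the sampling trees of \citet{knuthyao}.

\begin{proof}[Proof of Lemma \ref{raise}]
\emph{Step 1: Binary weights.} Call a sequence of positive integers \emph{complete} if it starts with $1$ and each later term is at most the sum of the preceding ones. By induction, every integer between $0$ and the total is the sum of a subsequence. In particular, each term after the first is the sum of some earlier terms. These relations are linearly independent and form a wiring.

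For an integer $2\le\tau\le2m+2$, cut $[0,\tau]$ at the points $1,2,4,\dots$ that are smaller than $\tau$, and let $\kappa(\tau)$ be the sequence of lengths. It is complete and has $\lceil\log_2\tau\rceil+1\le h-1$ terms. Every $X\in\{0,\dots,\tau\}^M$ thus equals $\sum_j\lambda_j\one_{S_j}$ for some list with weights $\kappa(\tau)$. Say that a game \emph{carries $(X,\tau)$} if it carries such a list. By Lemma \ref{ops}(iii), the choice of labels is irrelevant.

\emph{Step 2: Two moves.} Suppose that a game $w'$ carries $(X,\tau)$.

\emph{Doubling.} If $\tau\le m+1$, then $w'$ carries $(2X,2\tau)$. Indeed, doubling the weights changes neither wirings nor realizations. Splitting the first weight $2$ into $1+1$ then gives $\kappa(2\tau)$, and Lemma \ref{ops}(iv) applies.

\emph{Releasing $S$.} If $\tau\ge3$ and $X-\one_S\in\{0,\dots,\tau-1\}^M$, then $w'[\{S\},c]$ carries $(X-\one_S,\tau-1)$. To see this, consider the sequence $(\kappa(\tau-1),1)$. It is complete and has at most $h$ terms. It either equals $\kappa(\tau)$ or arises by splitting the last term of $\kappa(\tau)$. By Lemma \ref{ops}(iv) and (iii), $w'$ carries a list with these weights in which the last label is $S$ and the other entries sum to $X-\one_S$. Remove the last entry by Lemma \ref{ops}(v).

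\emph{Step 3: The procedure.} It suffices to treat a minimal balanced collection $\cB$. Then $\cB^*=\cB\cup\{\emptyset,M\}$ has at most $m+2$ members. Choose positive integers $\mu_S$ and $r$ with $\sum_{S\in\cB}\mu_S\one_S=r\one_M$. Put $\mu=\sum_{S\in\cB}\mu_S\ge r$, choose an integer $D$ with $2^D>\mu$, and set
\[
\theta_S=\frac{\mu_S}{2^D}\quad(S\in\cB),\qquad \theta_M=1-\frac r{2^D},\qquad\theta_\emptyset=1-\frac{\mu-r}{2^D}.
\]
These numbers are positive. As $\theta$ changes, we keep track of
\[
X=\sum_{S\in\cB^*}\theta_S\one_S,\qquad \tau=\sum_{S\in\cB^*}\theta_S .
\]
Initially $(X,\tau)=(\one_M,2)$, which $w$ carries by Lemma \ref{ops}(i). Repeatedly apply the first of the following instructions that is applicable.
\begin{itemize}
\item[(a)] If $\tau\ge3$ and $\theta_S\ge1$ for some $S$, subtract $1$ from $\theta_S$ and release $S$.
\item[(b)] If all $\theta_S$ are integers, stop.
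\item[(c)] Double all $\theta_S$.
\end{itemize}
The numbers $\theta_S$ remain nonnegative, $X$ and $\tau$ remain integral, and $\tau\ge2$. Hence $X\in\{0,\dots,\tau\}^M$ throughout. When (c) is used, either $\tau=2$ or all $\theta_S<1$, so $\tau\le m+1$. Thus $\tau$ never exceeds $2m+2$. By Step 2, the current game always carries the current pair $(X,\tau)$.

There are at most $D$ doublings, and each release lowers $\tau$, so the procedure stops. At that point $\tau=2$ and $\theta$ is integral. Therefore $X=\one_S+\one_{S'}$, where $\{S,S'\}\subseteq\cB^*$ is the support of $\theta$ and possibly $S=S'$. Every other member of $\cB$ has been released at least once. Applying Lemma \ref{ops}(vi) to the current game and the list $((1,S),(1,S'))$ gives $\sigma(w[\cB,c])=0$.
\end{proof}

\section{Conclusion}\label{sec_con}

The justification of the prenucleolus by consistency needs only a slightly larger population than that of the game being solved. Efficiency, standardness, and consistency determine it on $m$-player games once $O(\log m)$ further players are available. In a fixed population, null players can play this role.

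Two quantitative questions remain. We do not know whether the number of spare players must grow with $m$; our lower bound is one. Also, the constant $n_0$ is very large, because the induction starts from Sobolev's construction for $20$ players. Any better bound for that one case can be substituted for $n_0$ in both theorems.

\appendix
\begin{center}\Large\textbf{Appendix: Omitted Proofs}\end{center}

\section{Proofs of Lemmas \ref{bridge}, \ref{cov}, and \ref{base}}\label{appA}

\begin{proof}[Proof of Lemma \ref{bridge}]
We first recall why an efficient $x$ with $s_{ij}=s_{ji}$ for all $i\ne j$ gives zero to a null player $i$. If $x_i\ne0$, then $\{i\}$ or its complement has positive excess, so all coalitions of maximal excess are proper. They all contain $i$ if $x_i<0$, and none contains $i$ if $x_i>0$. Choose a player $j$ whom one of these coalitions separates from $i$. Then $s_{ij}\ne s_{ji}$, a contradiction.

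Let $\sigma$ satisfy (ST) and (CON). By \eqref{local} with $k=2$, it gives zero to null players. Hence (CON) yields $\sigma(\overline w)_M=\sigma(w)$ for every game $w$ on $M$. Now (EG) follows from (ST), and (DM-NGC) follows from (CON).

Conversely, let $\varphi$ satisfy the three axioms. Applying (DM-NGC) and (EG) to $S=\{i,j\}$ gives $s_{ij}=s_{ji}$ at $\varphi(v)$, so null players receive zero. Define $\sigma(w)=\varphi(\overline w)_M$. This rule is efficient, extends $\varphi$, and satisfies (ST). If $x=\varphi(\overline w)$ and $Q\subseteq M$, then $(\overline w)_{Q,x}=w_{Q,x_M}$. Thus (DM-NGC) gives (CON).
\end{proof}

\begin{proof}[Proof of Lemma \ref{cov}]
We duplicate a player, in the spirit of \citet{orshan}. Fix $i\in M$, $i'\in N\setminus M$, and $b\in\mR$. Let $w'$ arise from $w$ by adding $b$ to the worth of every coalition containing $i$ and then renaming $i$ as $i'$. Put $x=\sigma(w)$ and $\alpha=x_i+b$. It suffices to show that $\sigma(w')$ gives $\alpha$ to $i'$ and $x_j$ to every other player $j$. Indeed, with one unused name, these operations generate all translations and all renamings.

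Define $W$ on $M\cup\{i'\}$ by
\[
W(T)=\begin{cases}
w(T)&\text{if }i,i'\notin T,\\
w(T\setminus\{i'\})+\alpha&\text{if }i,i'\in T,\\
\alpha-K&\text{if }T=\{i'\},\\
w(M)-K&\text{if }T=M,\\
-K'&\text{otherwise.}
\end{cases}
\]
We first choose $K$ large. We then let $C_0$ bound $|\alpha|$ and the absolute values of the worths in the first four lines, and choose $K'\ge C_0$ large. At $y=\sigma(W)$, we have $s_{jl}=s_{lj}$ for all $j\ne l$, and
\begin{equation}\label{pins}
e(\{i'\},y)=-K+\alpha-y_{i'},\qquad e(M,y)=-K-\alpha+y_{i'}.
\end{equation}

We claim that $y$ is bounded independently of $K'$. Suppose that $y_{i'}>y_i$. A coalition attaining $s_{i'i}$ cannot belong to the last line, since replacing $i'$ by $i$ would increase its excess and give $s_{ii'}>s_{i'i}$. Hence $e(\{i'\},y)=s_{i'i}=s_{ii'}\ge e(M,y)$, so $y_{i'}\le\alpha$. In the same way, $y_{i'}<y_i$ implies $y_{i'}\ge\alpha$. Thus $y_{i'}$ lies between $y_i$ and $\alpha$.

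Let $R=\sum_j\max\{-y_j,0\}$. Let $T_0$ consist of the players $j\in M$ with $y_j<0$, together with $i'$ if $y_i<0$. Then $-y(T_0)\ge R-C_0$, and each member of $T_0$ receives at most $C_0$. If $T_0$ is empty, then $R\le C_0$. Otherwise, for $l\in T_0$ and any $j\notin T_0$,
\[
R-2C_0\le e(T_0,y)\le s_{lj}=s_{jl}\le C_0+R-y_j,
\]
so all payoffs are at most $3C_0$. In both cases, efficiency proves the claim.

For large $K'$, the surpluses $s_{i'i}$ and $s_{ii'}$ are therefore the two excesses in \eqref{pins}, and $y_{i'}=\alpha$. The reduced game on $M$ at $y$ is then $w$, so $y_M=x$. Since $y_i=x_i$ and $K,K'$ are large, the reduced game on $(M\setminus\{i\})\cup\{i'\}$ is $w'$. Now apply (CON).
\end{proof}

\begin{proof}[Proof of Lemma \ref{base}]
This is Sobolev's construction, which we include to show that its size is uniformly bounded. Let $n>k$, and let $w$ be a game on $M$ with $|M|\le k$. By Lemma \ref{cov}, assume that $\nu(w)=0$. For each value $\alpha$ of $w$ on proper coalitions, the proper coalitions of worth at least $\alpha$ form a balanced collection. Enumerate all its members, with repetitions, as $S_{\alpha,1},\dots,S_{\alpha,p_\alpha}$, so that every player appears in the same number $q_\alpha$ of terms. Then $0<q_\alpha<p_\alpha$.

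Let $\widetilde M$ be the set of tuples $(I_\alpha)_\alpha$, where $I_\alpha$ is a $q_\alpha$-element subset of $\{1,\dots,p_\alpha\}$. Identify $i\in M$ with $(\{t:i\in S_{\alpha,t}\})_\alpha$. This is injective because the lowest level contains all singletons. Up to names, there are finitely many balanced collections on at most $k$ players. Fixing one enumeration for each bounds $|\widetilde M|$ in terms of $k$. For $n$ above this bound, we may assume that $M\subseteq\widetilde M\subsetneq N$.

Let $T_{\alpha,t}$ be the set of tuples with $t\in I_\alpha$. For a proper $T\subset\widetilde M$, let $\widetilde w(T)$ be the largest $\alpha$ such that $T=T_{\alpha,t}$ for some $t$, or the lowest level if there is no such $\alpha$. Set $\widetilde w(\widetilde M)=0$. The product of the symmetric groups on the sets $\{1,\dots,p_\alpha\}$ preserves $\widetilde w$ and acts transitively on $\widetilde M$. Hence $\sigma(\widetilde w)=0$ by Lemma \ref{cov}. Since $T_{\alpha,t}\cap M=S_{\alpha,t}$, we have $\widetilde w_{M,0}=w$, and (CON) gives $\sigma(w)=0$.
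\end{proof}

\section{Proof of Lemma \ref{ops}}\label{appB}

We keep the assumptions of Section \ref{sec_store}. Since $\sigma$ is not assumed to be continuous, we first need a bound on payoffs that does not depend on the depth. The base $P$ will be either $M$ or $M\cup\{i'\}$, where $i'$ is a spare player attached to some $i\in M$. Given a payoff vector $y$, define $z\in\mR^M$ by $z=y_M$, except that $z_i=y_i+y_{i'}$ in the second case.

\begin{lemma}\label{bound}
Let $W$ be a lifted game with base $P$ and at most $h$ switches. Suppose that $W(S,0)\ge-C$ for all proper $S\subset P$, except possibly those separating $i$ from $i'$. Then $y=\sigma(W)$ vanishes on every coalition of trivial type, $|z_l|\le2mC$ for all $l\in M$, and all excesses at $y$ are at most $H$.
\end{lemma}

\begin{proof}
Let $R=\max\{z^+(M),z^-(M)\}$, where $z^+$ and $z^-$ are the positive and negative parts of $z$. There is a coalition $T_0$ with
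\[
y(T_0)=-R,\qquad e(T_0,y)\ge R-C.
\]
Namely, take the base players with negative $z$, or the complement of the set of base players with positive $z$, always keeping $i'$ with $i$.

Choose distinct $p,q\in M$ at which $z$ is largest and smallest. Let $y'$ agree with $z$ on $M\setminus\{p,q\}$, give $-z(M\setminus\{p,q\})$ to $p$, and give zero to everyone else. Then $y'$ vanishes on trivial types. Its negative part has total
\[
\max\{z^+(M\setminus\{p,q\}),\,z^-(M\setminus\{p,q\})\}\le(1-1/m)R.
\]
So at $y'$, trivial types have excess at most $H$, and nontrivial types have excess at most
\[
E=C+(1-1/m)R.
\]
The vector $y'-y$ has at most $2h+4$ nonzero entries. Applying \eqref{local} to it gives the following.
\begin{itemize}
\item[$(*)$] If $e(T,y)>e(T,y')$, then some $T'$ satisfies $y'(T')<y(T')$ and $e(T',y')>e(T',y)\ge e(T,y)$.
\end{itemize}

Suppose that $y(T)\ne0$ for some $T$ of trivial type. Passing to the complement if necessary, assume that $y(T)<0$. Then $e(T,y)>H=e(T,y')$, and $(*)$ implies $E>H$. Hence $R>2mC$, that is, $R-C>E$. But then $e(T_0,y)$ exceeds every excess at $y'$, contrary to $(*)$. Thus $y$ vanishes on trivial types.

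It follows that $T'$ in $(*)$ always has nontrivial type. Therefore every nontrivial type has excess at most $E$ at $y$. If $R>0$, this applies to $T_0$ and gives $R-C\le E$. Hence $R\le2mC$ and $E\le H$.
\end{proof}

In the situation of Lemma \ref{bound}, write $t_u=y_{u^+}=-y_{u^-}$. A coalition of type $(S,a)$ then receives $y(S)+a\cdot t$. By \emph{moving the switches by $\gamma$}, we mean giving $\gamma_u$ to $u^+$ and $-\gamma_u$ to $u^-$ for each $u$.

\medskip\noindent\textbf{Deletion.} Suppose that $\sigma$ assigns $0$ to a game. To \emph{delete} some players is to pass to the reduced game of the others at $0$. Each proper coalition receives the largest worth among its extensions, and $\sigma$ still assigns $0$. Deleting switches or a base player from a lifted game gives a lifted game, because $H\ge C$ and extensions of nontrivial types are nontrivial.

\medskip\noindent\textbf{Extension.} Parts (i)--(iv) use a common construction. Fix the desired depth $K\ge C$, and let $K'\ge K$ be large. Start from a realization $W$ of depth $K'$ with $\sigma(W)=0$; in part (i), start from $W=w$. Add one switch, or one base player $i'$. Define a lifted game $\widetilde W$ by prescribing the worths of certain \emph{marked} types, independently of $K'$, and by setting
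\[
\widetilde W(T)=\min\{W(T^\circ),-K'\}
\]
on the other nontrivial types. Here $T^\circ$ is $T$ without the new players. At most $m+2h\le n$ players are used.

In each case, every old type $(S,0)$ with $S$ proper, and every old type $(S_j,a_j)$, will have one or two marked extensions of the same worth. Any other marked type will extend a trivial type. The reduced game of $\widetilde W$ on the old players at $0$ is therefore $W$. By (CON),
\begin{equation}\label{zero}
\text{if $y=\sigma(\widetilde W)$ gives zero to the new players, then $y=0$.}
\end{equation}

Lemma \ref{bound} will apply to $\widetilde W$, and $y$ will be bounded independently of $K'$. To verify boundedness, we use the following observation.
\begin{itemize}
\item[$(**)$] If $A$ is a fixed wiring and all $a_j\cdot t$ are bounded below, then $t$ is bounded.
\end{itemize}
Indeed, $\sum_j\lambda_ja_j\cdot t=0$ bounds $At$, and the columns of $A$ are independent. Once $y$ is bounded, the excesses of the unmarked nontrivial types tend to $-\infty$ as $K'$ grows. Consider a fixed transfer that vanishes on trivial types and takes both signs on marked types. For large $K'$, both sides of \eqref{local} are then attained at marked types. Each transfer used below has at most $2h$ nonzero entries.

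\begin{proof}[Proof of Lemma \ref{ops}]
(i) Add one switch. Mark $(S,0)$ with worth $w(S)$ for proper $S$, and mark $(\emptyset,1)$ and $(M,-1)$ with worth $c$. The last two types have excesses $c-t$ and $c+t$, so Lemma \ref{bound} bounds $y$. Apply \eqref{local} to the transfer that moves the switch by $1$. For large $K'$, it gives $c-t=c+t$. By \eqref{zero}, $y=0$, and $\widetilde W$ is the required realization.

\medskip\noindent(ii) By basis exchange, it suffices to pass from $A$ to a wiring $A'$ in which one column is replaced by a column $b$. Write $b=A\gamma$. Add a switch $u$, whose coordinate we write last, and mark
\[
\widetilde W(S,0,0)=w(S)\quad(S\text{ proper}),\qquad
\widetilde W(S_j,a_j,b_j)=c,\qquad
\widetilde W(\emptyset,0,\pm1)=-K.
\]
By Lemma \ref{bound}, $y_M$ is bounded and $|t_u|\le K+H$. Write $t$ for the vector of the old switches. The inequalities $c-y(S_j)-a_j\cdot t-b_jt_u\le H$ and $(**)$ bound $t$ independently of $K'$.

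Move $u$ by $1$ and the old switches by $-\gamma$. This transfer vanishes on all marked types except $(\emptyset,0,\pm1)$. For large $K'$, \eqref{local} gives $-K-t_u=-K+t_u$. Hence $t_u=0$, and $y=0$ by \eqref{zero}.

Now delete the switch of the replaced column. The first two kinds of marked types become $(S,0)$ and $(S_j,a'_j)$. All other nontrivial types of $\widetilde W$ have worth at most $-K\le-C$. The result is thus a realization of $(w,L,A')$ of depth $K$.

\medskip\noindent(iii) We may change the labels one player at a time. So assume that $S_j$ and $S'_j$ differ at most in player $i$. The vector $b$ with $b_j=\one_{S'_j}(i)-\one_{S_j}(i)$ lies in $\lambda^\perp$, so $b=A\gamma$ for some $\gamma$. Add a base player $i'$. Let $S^*$ be $S$ together with $i'$ if $i\in S$, and $S$ otherwise. Let $\widetilde S_j$ be $S_j$ together with $i'$ if $i\in S'_j$, and $S_j$ otherwise. Mark
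\begin{gather*}
\widetilde W(S^*,0)=w(S)\quad(S\text{ proper in }M),\qquad\widetilde W(\widetilde S_j,a_j)=c,\\
\widetilde W(\{i'\},0)=\widetilde W(M,0)=-C.
\end{gather*}
By Lemma \ref{bound}, the last two types have excesses $-C-y_{i'}$ and $-C+y_{i'}$, both at most $H$. Thus $y_{i'}$ is bounded. The bound on $z$ then bounds the other base payoffs, and $(**)$ bounds $t$.

Give $1$ to $i'$, give $-1$ to $i$, and move the switches by $-\gamma$. This transfer vanishes on trivial types and on each $(S^*,0)$. On $(\widetilde S_j,a_j)$, it equals $b_j-a_j\cdot\gamma=0$. On the last two marked types, it equals $1$ and $-1$. For large $K'$, \eqref{local} gives $y_{i'}=0$, and so $y=0$.

Delete $i$ and rename $i'$ as $i$. By Lemma \ref{cov}, $\sigma$ still assigns $0$. The types $(S^*,0)$ and $(\widetilde S_j,a_j)$ become $(S,0)$ and $(S'_j,a_j)$. The two types of worth $-C$ become $(\{i\},0)$ and $(M\setminus\{i\},0)$, and they do not affect the maxima because $w\ge-C$. We obtain a realization of $(w,L',A)$ of depth $K$.

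\medskip\noindent(iv) Suppose that an entry is split into entries $p$ and $q$, and let $\lambda'$ be the new weights. Duplicate the corresponding row of $A$. The resulting columns are independent and lie in $(\lambda')^\perp$. Add a column $b$ from a wiring of $L'$ to complete them to a wiring $A'$. The rows of $A'$ are distinct, so $b_p\ne b_q$.

Add a switch $u$ for $b$. Mark $(S,0)$ with worth $w(S)$ for proper $S$, and mark each $(S'_j,a'_j)$ with worth $c$. Lemma \ref{bound} and $(**)$ bound $y$. Choose $\gamma$ such that $A'\gamma$ equals $1/\lambda'_p$ in row $p$, $-1/\lambda'_q$ in row $q$, and zero elsewhere. Apply \eqref{local} to the transfer that moves the switches by $\gamma$. For large $K'$, the types of entries $p$ and $q$ have the same excess. They differ only at $u$, so $b_pt_u=b_qt_u$. Hence $t_u=0$ and $y=0$, and $\widetilde W$ is the required realization.

\medskip\noindent(v) Take a wiring $A'$ of $L'$ and insert a zero row for the removed entry. Its columns are independent and lie in $\lambda^\perp$. Complete them to a wiring $A$ of $L$ by adding one column. By (ii), for every $K\ge C$, there is a realization of $(w,L,A)$ of depth $K$ to which $\sigma$ assigns $0$. Delete the switch of the added column. The type of the removed entry becomes $(S,0)$. If $S$ is proper, its worth becomes $\max\{w(S),c\}$. Otherwise the type is trivial and nothing changes. The result is a realization of $(w[\{S\},c],L',A')$ of depth $K$.

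\medskip\noindent(vi) Delete all switches from a realization of depth $C$ to which $\sigma$ assigns $0$. The resulting game is $w[\{S_1,\dots,S_J\},c]$.
\end{proof}

\end{document}
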